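\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Asymptotically Minimax Aggregation\\ of Linear and Algebraic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine optimal constants in oracle inequalities for aggregation under Gaussian noise.
First, we turn the integral relation between Kullback--Leibler prediction and quadratic estimation into an aggregation procedure.
Second, we aggregate $M$ affine subspaces.
When their dimension is $\mathrm{o}(\log M)$, the minimax regret in units of the noise variance is asymptotic to $2\log M$ in expectation and to $(\sqrt{2\log M}+\sqrt{2\log(1/\delta)})^{2}$ at confidence level $1-\delta$.
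This closes the gap between the known bounds $2\log p$ and $4\log p$ on the risk inflation of regression with an arbitrary design.
Third, we aggregate algebraic varieties.
The regret depends only on the dimension and the degree, and the logarithm of the degree has the optimal coefficient $2$.
Finally, we apply the result to polynomially parametrized models and to tensors.
\end{abstract}

\section{Introduction}

We consider aggregation in a Gaussian model. The observation is
\begin{align*}
X=\theta+\varepsilon W,\qquad W\sim\mathcal{N}(0,I_{n}),
\end{align*}
where $\theta\in\R^{n}$ is arbitrary and $\varepsilon>0$ is known.
We are given models $V_{1},\ldots,V_{M}\subset\R^{n}$, none of which need contain $\theta$.
The regret of an estimator $\hat{\theta}$ is
\begin{align*}
r(\theta,\hat{\theta}):=\varepsilon^{-2}\Big\{\|\hat{\theta}-\theta\|^{2}-\min_{j}\dist^{2}(\theta,V_{j})\Big\}.
\end{align*}
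For $M\geq2$ and $\delta\in(0,1)$, we define the minimax regrets
\begin{align*}
\Psi(d,M)&:=\sup_{V_{1},\ldots,V_{M}}\ \inf_{\hat{\theta}}\ \sup_{\theta}\ \E_{\theta}\,r(\theta,\hat{\theta}),\\
\Psi_{\delta}(d,M)&:=\sup_{V_{1},\ldots,V_{M}}\ \inf_{\hat{\theta}}\ \inf\Big\{q:\sup_{\theta}P_{\theta}\big(r(\theta,\hat{\theta})>q\big)\leq\delta\Big\}.
\end{align*}
The outer suprema are over all $n$ and all affine subspaces of dimension at most $d$.
The case $d=0$ is the model selection aggregation of Nemirovski \cite{Nem} and Tsybakov \cite{Tsy}.

The orders of these quantities are known, but the bounds in the literature do not match in the constant.
Leung and Barron \cite{LB} obtained the regret $d+4\log M$ for linear subspaces by exponential weights; see also \cite{DT,DS,RT}.
Dai, Rigollet, and Zhang \cite{DRZ} proved $\Psi_{\delta}(0,M)\leq4\log(M/\delta)$, and Bellec \cite{Bel} treated affine estimators with larger constants.
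The inequalities for penalized selection in \cite{BM} have a factor larger than one in front of the squared distance.
Orthogonal alternatives give only the lower bound $2\log M$.
The same gap goes back to Foster and George \cite{FG}.
For regression on $p$ predictors, they showed that the optimal risk inflation is asymptotic to $2\log p$ for orthogonal designs, while their upper bound for general designs is asymptotic to $4\log p$.

We show that the lower bound is the correct one.
As $M\to\infty$ with $d=\mathrm{o}(\log M)$, uniformly in $\delta\leq1/2$,
\begin{align*}
\Psi(d,M)\sim2\log M,\qquad
\Psi_{\delta}(d,M)\sim\big(\sqrt{2\log M}+\sqrt{2\log(1/\delta)}\big)^{2}.
\end{align*}
For the other values of $d$, we determine $\Psi(d,M)$ asymptotically to within an additive term $d$.
It follows that every design admits an estimator with risk inflation at most $(2+\mathrm{o}(1))\log p$.
See Section \ref{Sec:Linear} and Subsection \ref{Subsec:Examples}.

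Further, we allow the models to be algebraic varieties, which may be singular and unbounded.
For a variety of dimension $d$ and degree $D$, the regret is at most $(2+a)\log D+C_{a}d$ for every $a>0$.
No curvature, norm bound, or ambient dimension appears.
In comparison, the covering bounds for such sets in \cite{ZK} contain a term of order $d\log n$.
See Section \ref{Sec:Algebraic}.

Our approach is motivated by Yano and Komaki \cite{YK}.
They used the identity of \cite{GLX,BGX}, which writes a Kullback--Leibler predictive risk as an integral of quadratic risks over the noise level, to carry an oracle inequality from estimation to prediction.
We carry it in the other direction.
In prediction, a mixture loses only $\log M$, and the identity converts this into $2\log M$.

Several ingredients come from elsewhere.
Averaging Bayes estimators along the sample is the progressive mixture rule \cite{Bar,Yang,Cat,JRT}.
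The bound $\Psi(0,M)\leq2\log M$ is its continuous-time form, and we do not count that special case as new.
This rule is suboptimal in deviation \cite{Aud}, and we correct it by the second-order term of Wintenberger \cite{Win}.
Shrinking a model toward a preliminary estimate comes from the star estimator of Audibert \cite{Aud}, and splitting the noise comes from \cite{Nem}.
For varieties, we use Huisken's monotonicity formula \cite{Hui} with a moving center \cite{CM,Zhu}.

Section \ref{Sec:Connection} describes the procedure, and Section \ref{Sec:Conclusion} states what remains open.
All proofs take $\varepsilon=1$, which is possible by scaling.

\section{Connection between aggregation and prediction}\label{Sec:Connection}

In this section, we embed the observation in a process and average Bayes estimators along that process.

Let $\beta$ be an $n$-dimensional Brownian bridge on $[0,1]$, independent of $X$, and let $Y_{t}:=tX+\beta_{t}$. Then
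\begin{align*}
Y_{t}=t\theta+B_{t}\quad(0\leq t\leq1),
\end{align*}
where $B$ is a standard Brownian motion.
Thus $Y_{t}/t$ is an observation with variance $1/t$.
If $\tilde{\theta}$ is an integrable function of the path $Y$, then $\hat{\theta}:=\E[\tilde{\theta}\mid X]$ is a non-randomized estimator.
By Jensen's inequality,
\begin{align}
\E\,\phi(\|\hat{\theta}-\theta\|^{2})\leq\E\,\phi(\|\tilde{\theta}-\theta\|^{2})
\label{RB}
\end{align}
for every increasing convex $\phi$.
Hence we may work with functions of the path.

Fix $\eta\in(0,1]$, $T\in(0,1]$, and a prior distribution $\Pi$ with $\int \mathrm{e}^{a\|z\|}\Pi(\dd z)<\infty$ for all $a$. Let
\begin{align*}
Z(t,y):=\int\exp\Big(\langle z,y\rangle-\frac{\eta^{2}t}{2}\|z\|^{2}\Big)\Pi(\dd z),\qquad g(t,y):=\nabla_{y}\log Z(t,y).
\end{align*}
We define $\mu_{t}$ and its average $\bar{\mu}$ by
\begin{align}
\mu_{t}=g(t,A_{t}),\qquad A_{t}=\eta Y_{t}-\eta(1-\eta)\int_{0}^{t}\mu_{u}\dd u,\qquad\bar{\mu}:=\frac{1}{T}\int_{0}^{T}\mu_{t}\dd t.
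\label{procedure}
\end{align}
For $\eta=1$, $\mu_{t}$ is the posterior mean given $Y_{t}$.

For each path, (\ref{procedure}) is an ordinary differential equation for $a_{t}:=\int_{0}^{t}\mu_{u}\dd u$ with a locally Lipschitz right-hand side.
Since $\log Z$ is convex in $y$, we have $\langle a_{t},\mu_{t}\rangle\leq\langle a_{t},g(t,\eta Y_{t})\rangle$.
So the solution does not explode, and $\mu$ is continuous and adapted.
Since $\partial_{t}Z+(\eta^{2}/2)\Delta Z=0$, It\^o's formula gives
\begin{align}
\log Z(T,A_{T})=\int_{0}^{T}\langle\mu_{t},\dd A_{t}\rangle-\frac{\eta^{2}}{2}\int_{0}^{T}\|\mu_{t}\|^{2}\dd t.
\label{Ito}
\end{align}

The first lemma is the known identity between prediction and estimation \cite{GLX,BGX,Ver}, in the form that we need.

\begin{lem}\label{Identity}
Let $\eta=1$, and let $\Pi$ be a finite mixture of possibly degenerate Gaussian distributions. Then
\begin{align*}
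T\,\E\|\bar{\mu}-\theta\|^{2}\leq\E\int_{0}^{T}\|\mu_{t}-\theta\|^{2}\dd t
=2\,\KL\big(\mathcal{N}(\theta,I/T)\,\big\|\,\Pi*\mathcal{N}(0,I/T)\big).
\end{align*}
\end{lem}

\begin{proof}
The inequality follows from convexity. By (\ref{Ito}),
\begin{align*}
\langle\theta,Y_{T}\rangle-\frac{T}{2}\|\theta\|^{2}-\log Z(T,Y_{T})
=\frac{1}{2}\int_{0}^{T}\|\mu_{t}-\theta\|^{2}\dd t-\int_{0}^{T}\langle\mu_{t}-\theta,\dd B_{t}\rangle.
\end{align*}
The left-hand side is the log-likelihood ratio of the two distributions at $Y_{T}/T$.
The stochastic integral has mean zero because $g$ grows at most linearly in $y$.
\end{proof}

The second lemma controls deviations.

\begin{lem}\label{Deviation}
Let $\eta\in(0,1)$. For each $\theta$, there is a random variable $U$, determined by the path on $[0,T]$, such that $\E\,\mathrm{e}^{(1-\eta)U/2}\leq1$ and
\begin{align}
T\|\bar{\mu}-\theta\|^{2}\leq-\frac{2}{\eta}\log\int\mathrm{e}^{-\eta T\|z-\theta\|^{2}/2}\Pi(\dd z)+U.
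\label{pathwise}
\end{align}
\end{lem}

\begin{proof}
Let $\rho$ be the probability measure proportional to $\mathrm{e}^{-\eta T\|z-\theta\|^{2}/2}\Pi(\dd z)$, and let $\bar{z}$ be its mean.
By Jensen's inequality,
\begin{align*}
\log Z(T,A_{T})\geq\int\Big\{\langle z,A_{T}\rangle-\frac{\eta^{2}T}{2}\|z\|^{2}\Big\}\rho(\dd z)-\KL(\rho\|\Pi).
\end{align*}
Write $\xi_{t}:=z-\mu_{t}$.
We subtract (\ref{Ito}) and use
$\dd A_{t}=\eta\,\dd B_{t}+\{\eta\theta-\eta(1-\eta)\mu_{t}\}\dd t$ and $\|z\|^{2}-\|\mu_{t}\|^{2}=\|\xi_{t}\|^{2}+2\langle\xi_{t},\mu_{t}\rangle$.
This gives
\begin{align*}
\eta\int_{0}^{T}\langle\bar{z}-\mu_{t},\dd B_{t}\rangle
+\int\!\!\int_{0}^{T}\Big\{\eta\langle\xi_{t},\theta-\mu_{t}\rangle-\frac{\eta^{2}}{2}\|\xi_{t}\|^{2}\Big\}\dd t\,\rho(\dd z)\leq\KL(\rho\|\Pi).
\end{align*}
We have $2\langle\xi_{t},\theta-\mu_{t}\rangle=\|\mu_{t}-\theta\|^{2}-\|z-\theta\|^{2}+\|\xi_{t}\|^{2}$ and $\int\|\xi_{t}\|^{2}\rho(\dd z)\geq\|\bar{z}-\mu_{t}\|^{2}$.
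Therefore,
\begin{align*}
\int_{0}^{T}\|\mu_{t}-\theta\|^{2}\dd t\leq T\int\|z-\theta\|^{2}\rho(\dd z)+\frac{2}{\eta}\KL(\rho\|\Pi)+U,
\end{align*}
where
\begin{align*}
U:=-2\int_{0}^{T}\langle\bar{z}-\mu_{t},\dd B_{t}\rangle-(1-\eta)\int_{0}^{T}\|\bar{z}-\mu_{t}\|^{2}\dd t.
\end{align*}
By the choice of $\rho$, the two deterministic terms add up to the logarithmic term in (\ref{pathwise}).
The variable $\mathrm{e}^{(1-\eta)U/2}$ is the terminal value of a stochastic exponential, so its mean is at most one.
\end{proof}

Both lemmas also apply, conditionally on the past, to the increments of $Y$ after a fixed time, with a prior that depends on that past.

\section{Aggregation of linear models}\label{Sec:Linear}

In this section, the models are affine subspaces.
We prove an oracle inequality, show that its constant is optimal, and apply it to sparse regression.

\subsection{Principal theorem of Section \ref{Sec:Linear}}

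Let
\begin{align*}
\psi(d,M):=\inf_{0<s<1}\frac{2\log M+d\log(1/s)}{1-s}.
\end{align*}
Then $\psi(0,M)=2\log M$.
For $d\geq1$, the infimum is attained at $s=1/\tau$ and equals $d\tau$, where $\tau>1$ solves
\begin{align}
d(\tau-1-\log\tau)=2\log M.
\label{tau}
\end{align}
We have $\psi\sim2\log M$ when $d/\log M\to0$, and $\psi\sim d$ when $d/\log M\to\infty$.

\begin{thm}\label{LinearTheorem}
\begin{enumerate}
\item[(i)] Let $V_{j}$ be affine subspaces of dimensions $d_{j}$, let $\pi_{j}>0$ satisfy $\sum_{j}\pi_{j}\leq1$, and let $s\in(0,1)$.
There is an estimator such that, for all $\theta$,
\begin{align*}
\E_{\theta}\|\hat{\theta}-\theta\|^{2}\leq\min_{j}\Big\{\dist^{2}(\theta,V_{j})+\varepsilon^{2}\,\frac{2\log(1/\pi_{j})+d_{j}\log(1/s)}{1-s}\Big\}.
\end{align*}
\item[(ii)] We have $\Psi(d,M)\leq\psi(d,M)$. As $M\to\infty$, uniformly in $d$,
\begin{align*}
\Psi(d,M)\geq(1-\mathrm{o}(1))\max\{d,\ \psi(d,M)-d\}.
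\end{align*}
\item[(iii)] We have
\begin{align*}
\Psi_{\delta}(0,M)\leq\big(\sqrt{2\log M}+\sqrt{2\log(1/\delta)}\big)^{2}.
\end{align*}
The ratio of the two sides tends to one as $M\to\infty$, uniformly in $\delta\in(0,1/2]$.
\end{enumerate}
\end{thm}

\begin{rem}\label{NoAdditive}
The coefficient $2$ cannot be combined with the coefficient $1$ for $d$.
Let $2\log M/d\to4-\log5$, so that $\tau\to5$.
Then (ii) gives $\Psi\geq(4-\mathrm{o}(1))d$.
Hence a bound $\Psi\leq d+c\log M$ for all $d$ and $M$ requires $c\geq6/(4-\log5)>2.5$.
\end{rem}

\subsection{Proof of the principal theorem of Section \ref{Sec:Linear}}

The lower bounds rest on two lemmas, both proved in Appendix \ref{App:Linear}.
Let $\Phi$ be the standard normal distribution function, and let $z(a):=\Phi^{-1}(1-a)$.

The first lemma concerns nearly orthogonal alternatives. We use it again for tensors.

\begin{lem}\label{Packing}
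Let $\alpha\in(1/M,1/2)$, and let $u_{1},\ldots,u_{M}$ be unit vectors with $\langle u_{i},u_{j}\rangle\leq\alpha$ for $i\neq j$.
For every $h>0$ and every estimator,
\begin{align*}
\max_{j}P_{hu_{j}}\big(\|\hat{\theta}-hu_{j}\|^{2}>(1-2\alpha)h^{2}\big)\geq\Phi\big(z(1/(\alpha M))-h\big).
\end{align*}
In particular, for fixed $\alpha$ and a suitable $h$, the minimax risk over $\{hu_{j}\}$ is at least $(1-2\alpha-\mathrm{o}(1))\,2\log M$ as $M\to\infty$.
\end{lem}

The second lemma concerns orthogonal subspaces.

\begin{lem}\label{Orthogonal}
Suppose that $d\to\infty$ and $(\log M)/d\to\kappa\in(0,\infty)$.
Let $\tau>1$ solve $\tau-1-\log\tau=2\kappa$.
Then $\liminf\Psi(d,M)/d\geq\tau-1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{LinearTheorem}]
First, we prove (i). We may assume that $\sum_{j}\pi_{j}=1$.
Let $P_{j}$ be the orthogonal projection onto the direction space of $V_{j}$, and let $c_{j}$ be the point of $V_{j}$ nearest to $Y_{s}/s$.
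We apply Lemma \ref{Identity} to the increments after time $s$, with $T=1-s$ and
\begin{align*}
\Pi=\sum_{j}\pi_{j}\,\mathcal{N}(c_{j},P_{j}/s).
\end{align*}
A mixture density is at least $\pi_{j}$ times its $j$-th component.
Hence, for every $j$,
\begin{align*}
T\,\E\big[\|\bar{\mu}-\theta\|^{2}\mid Y_{s}\big]\leq2\log(1/\pi_{j})+2\,\KL\big(\mathcal{N}(\theta,I/T)\,\|\,\mathcal{N}(c_{j},I/T+P_{j}/s)\big).
\end{align*}
Since $1/T+1/s=1/(sT)$, the last term equals
\begin{align*}
T\dist^{2}(\theta,V_{j})+d_{j}\{\log(1/s)-T\}+sT\|P_{j}(Y_{s}/s-\theta)\|^{2}.
\end{align*}
Its expectation is $T\dist^{2}(\theta,V_{j})+d_{j}\log(1/s)$.
Dividing by $T$ and using (\ref{RB}) proves (i).

Second, we prove (ii).
The upper bound is (i) with $\pi_{j}=1/M$.
For the lower bound, it suffices to consider sequences along which $d/\log M$ converges in $[0,\infty]$.
A single subspace gives $\Psi\geq d$, which settles the case of the limit $\infty$ and the first term of the maximum.
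If the limit is $0$, we apply Lemma \ref{Packing} to orthonormal vectors and let $\alpha\to0$.
If the limit is positive and finite, we apply Lemma \ref{Orthogonal} and (\ref{tau}).

Third, we prove (iii).
Let the models be the points $f_{1},\ldots,f_{M}$.
We apply Lemma \ref{Deviation} with $T=1$ and with $\Pi$ uniform on these points.
The logarithmic term is at most $\min_{j}\|f_{j}-\theta\|^{2}+(2/\eta)\log M$.
By (\ref{RB}) and Markov's inequality, with probability at least $1-\delta$,
\begin{align*}
r(\theta,\hat{\theta})\leq\frac{2\log M}{\eta}+\frac{2\log(1/\delta)}{1-\eta}.
\end{align*}
The choice $\eta=\sqrt{\log M}/(\sqrt{\log M}+\sqrt{\log(1/\delta)})$ gives the upper bound.

In Lemma \ref{Packing}, the probability exceeds $\delta$ whenever $h<z(1/(\alpha M))+z(\delta)$. Thus, for large $M$,
\begin{align*}
\Psi_{\delta}(0,M)\geq(1-2\alpha)\{z(1/(\alpha M))+z(\delta)\}^{2}.
\end{align*}
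There is a constant $C_{\alpha}$ such that $z(a)\geq(1-\alpha)\sqrt{2\log(1/a)}-C_{\alpha}$ for all $a\leq1/2$.
We let $M\to\infty$ and then $\alpha\to0$.
\end{proof}

\subsection{Examples in sparse regression}

Let $H$ be an arbitrary $n\times p$ design matrix.
For $S\subset\{1,\ldots,p\}$, let $V_{S}$ be the span of the columns in $S$, and let
$\pi_{S}:=2^{-|S|-1}\binom{p}{|S|}^{-1}$.
For $|S|=k\geq1$, the remainder in Theorem \ref{LinearTheorem} (i) is at most
\begin{align}
\varepsilon^{2}\,\frac{2k\log(\mathrm{e}p/k)+2(k+1)\log2+k\log(1/s)}{1-s}.
\label{sparse}
\end{align}

\subsubsection{The sparsity oracle inequality}

Let $1\leq k_{p}=\mathrm{o}(p)$ and $s=1/\log(p/k_{p})$.
From (\ref{sparse}), for all $\theta\in\R^{n}$,
\begin{align*}
\E_{\theta}\|\hat{\theta}-\theta\|^{2}\leq\min_{1\leq|S|\leq k_{p}}\Big\{\dist^{2}(\theta,V_{S})+(2+\mathrm{o}(1))\,\varepsilon^{2}|S|\log\frac{p}{|S|}\Big\},
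\end{align*}
where $\mathrm{o}(1)$ depends only on $p/k_{p}$.
The inequality of \cite{LB} gives $4$ in place of $2$.
The constant $2$ cannot be lowered, because for $H=I_{p}$ the minimax risk over $k$-sparse vectors is asymptotic to $2\varepsilon^{2}k\log(p/k)$ as $k/p\to0$ \cite{DJHS}.

\subsubsection{The risk inflation}

Following \cite{FG}, we measure an estimator against least squares on the true support by
\begin{align*}
\mathrm{RI}(\hat{\theta};H):=\sup_{b\in\R^{p}}\frac{\E_{Hb}\|\hat{\theta}-Hb\|^{2}}{\varepsilon^{2}\max\{1,\|b\|_{0}\}}.
\end{align*}
With $s=1/\log p$, the quantity (\ref{sparse}) is at most $(2+\mathrm{o}(1))\varepsilon^{2}k\log p$ uniformly in $1\leq k\leq p$.
The remainder for $S=\emptyset$ is $\mathrm{O}(\varepsilon^{2})$.
Lemma \ref{Packing} gives the matching lower bound for orthogonal columns. Therefore,
\begin{align*}
\sup_{H}\ \inf_{\hat{\theta}}\ \mathrm{RI}(\hat{\theta};H)=(2+\mathrm{o}(1))\log p.
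\end{align*}
To first order, no design is harder than an orthogonal one.

\section{Aggregation of algebraic models}\label{Sec:Algebraic}

In this section, we allow nonlinear models and obtain bounds both in expectation and in deviation.

\subsection{Principal theorem of Section \ref{Sec:Algebraic}}

We call $V\subset\R^{n}$ a model of type $(d,D)$ in either of the following cases.
\begin{itemize}
\item $V$ is an affine subspace of dimension $d$, and $D=1$.
\item $\R^{n}$ is identified with $\C^{n/2}$, and $V$ is an irreducible complex algebraic variety of real dimension $d$ and degree $D$.
\end{itemize}

\begin{thm}\label{AlgebraicTheorem}
Let $V_{j}$ be models of types $(d_{j},D_{j})$, and let $\pi_{j}>0$ satisfy $\sum_{j}\pi_{j}=1$.
Fix $s,\eta\in(0,1)$ and $\gamma>0$, and let
\begin{align*}
R_{j}:=\frac{2\log(D_{j}/\pi_{j})+2d_{j}\log(1/s)}{\eta(1-s)^{2}}+\gamma.
\end{align*}
There is an estimator such that, for all $\theta$ and all $j$,
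\begin{align}
\E_{\theta}\exp\Big[\frac{(1-\eta)(1-s)}{2\varepsilon^{2}}\Big\{\|\hat{\theta}-\theta\|^{2}-\dist^{2}(\theta,V_{j})-\varepsilon^{2}R_{j}\Big\}\Big]\leq1.
\label{main}
\end{align}
In particular, with $R(\theta):=\min_{j}\{\dist^{2}(\theta,V_{j})+\varepsilon^{2}R_{j}\}$, we have $\E_{\theta}\|\hat{\theta}-\theta\|^{2}\leq R(\theta)$, and with probability at least $1-\delta$,
\begin{align*}
\|\hat{\theta}-\theta\|^{2}\leq R(\theta)+\frac{2\varepsilon^{2}\log(1/\delta)}{(1-\eta)(1-s)}.
\end{align*}
\end{thm}

\begin{rem}\label{Real}
A reducible variety is handled by taking its components as the models, with $\pi_{j}=D_{j}/\sum_{i}D_{i}$.
A real model $V\subset\R^{n}$ is handled through a complex variety in $\C^{n}$ that contains it.
We add independent imaginary noise to $X$, apply the theorem in $\C^{n}$, take the real part of the estimator, and average over the added noise.
Then (\ref{main}) holds for $V$, with $d$ equal to twice the complex dimension of that variety.
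\end{rem}

\subsection{Gaussian integrals over a model}

The proof uses the geometry of a model only through the next lemma, proved in Appendix \ref{App:Algebraic}.

\begin{lem}\label{Volume}
Let $V$ be a model of type $(d,D)$, and let $\nu$ be the $d$-dimensional Hausdorff measure on $V$.
For all $y\in\R^{n}$ and $v>0$,
\begin{align*}
\mathrm{e}^{-\dist^{2}(y,V)/(2v)}\leq(2\pi v)^{-d/2}\int\mathrm{e}^{-\|z-y\|^{2}/(2v)}\nu(\dd z)\leq D.
\end{align*}
\end{lem}

The lower bound has exactly the form that holds for a subspace.
This is why the squared distance keeps the coefficient one in Theorem \ref{AlgebraicTheorem}.

\subsection{Proof of the principal theorem of Section \ref{Sec:Algebraic}}

The measure $\nu$ is infinite when $d>0$, so it must be localized before it can serve as a prior.
We divide the time interval into geometric blocks.
On each block, we localize $\nu$ at the estimate from the preceding block and shrink the model toward that estimate.
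The gain from the shrinkage cancels the cost of the localization.

\begin{proof}[Proof of Theorem \ref{AlgebraicTheorem}]
First, we construct the estimator.
Choose an integer $K\geq1$ with $2ns^{K}\leq\gamma$.
Let $t_{i}:=s^{K-i}$ for $0\leq i\leq K$, and let $c_{0}:=Y_{t_{0}}/t_{0}$.
Suppose that $c=c_{i-1}$ has been constructed from the path on $[0,t_{i-1}]$. Put
\begin{align*}
T:=t_{i}-t_{i-1}=(1-s)t_{i},\qquad v:=\frac{1}{\eta T(1-s^{2})}.
\end{align*}
Let $\nu_{j}$ be the Hausdorff measure on $V_{j}$.
Let $\Pi_{j}$ be the distribution of
\begin{align*}
z':=(1-s^{2})z+s^{2}c,
\end{align*}
where $z$ has the distribution proportional to $\mathrm{e}^{-s^{2}\|z-c\|^{2}/(2v)}\nu_{j}(\dd z)$.
By Lemma \ref{Volume}, $\Pi_{j}$ is well defined and has all exponential moments.
We let $c_{i}$ be the average $\bar{\mu}$ in (\ref{procedure}), computed from the increments of $Y$ on $[t_{i-1},t_{i}]$ with the prior $\Pi=\sum_{j}\pi_{j}\Pi_{j}$.
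The estimator is $\hat{\theta}:=\E[c_{K}\mid X]$.

Second, we analyze one block.
Fix $\theta$ and $j$, and write $b:=\dist^{2}(\theta,V_{j})$. We have
\begin{align*}
\|z'-\theta\|^{2}=(1-s^{2})\|z-\theta\|^{2}+s^{2}\|c-\theta\|^{2}-s^{2}(1-s^{2})\|z-c\|^{2}.
\end{align*}
After multiplication by $-\eta T/2$, the last term cancels the exponent in the density of $z$. Hence
\begin{align*}
\int\mathrm{e}^{-\eta T\|z'-\theta\|^{2}/2}\Pi_{j}(\dd z')
&=\mathrm{e}^{-\eta Ts^{2}\|c-\theta\|^{2}/2}\,
\frac{\int\mathrm{e}^{-\|z-\theta\|^{2}/(2v)}\nu_{j}(\dd z)}{\int\mathrm{e}^{-s^{2}\|z-c\|^{2}/(2v)}\nu_{j}(\dd z)}\\
&\geq\mathrm{e}^{-\eta Ts^{2}\|c-\theta\|^{2}/2}\,\frac{s^{d_{j}}\mathrm{e}^{-b/(2v)}}{D_{j}},
\end{align*}
where we use both bounds of Lemma \ref{Volume}.
Let
\begin{align*}
G:=\eta^{-1}\{2\log(D_{j}/\pi_{j})+2d_{j}\log(1/s)\}.
\end{align*}
Since $\Pi\geq\pi_{j}\Pi_{j}$, Lemma \ref{Deviation} gives
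\begin{align*}
T\|c_{i}-\theta\|^{2}\leq Ts^{2}\|c_{i-1}-\theta\|^{2}+T(1-s^{2})b+G+U_{i}.
\end{align*}
Here the conditional mean of $\mathrm{e}^{\lambda U_{i}}$ given the path on $[0,t_{i-1}]$ is at most one, with $\lambda:=(1-\eta)/2$.
Let $e_{i}:=(1-s)t_{i}(\|c_{i}-\theta\|^{2}-b)$.
Since $st_{i}=t_{i-1}$, the inequality becomes
\begin{align*}
e_{i}\leq se_{i-1}+G+U_{i}.
\end{align*}

Third, we combine the blocks. Iteration gives
\begin{align*}
e_{K}\leq s^{K}e_{0}+\frac{G}{1-s}+\sum_{i=1}^{K}s^{K-i}U_{i}.
\end{align*}
We have $e_{0}\leq(1-s)\chi$, where $\chi:=\|B_{t_{0}}\|^{2}/t_{0}$ has the $\chi^{2}_{n}$ distribution.
By Jensen's inequality, the conditional mean of $\exp(\lambda s^{K-i}U_{i})$ is at most one.
Conditioning successively on $t_{K-1},\ldots,t_{0}$, we obtain
\begin{align*}
\E\exp\Big\{\lambda\Big(e_{K}-\frac{G}{1-s}\Big)\Big\}\leq\E\,\mathrm{e}^{\lambda(1-s)s^{K}\chi}\leq\mathrm{e}^{2n\lambda(1-s)s^{K}}\leq\mathrm{e}^{\lambda(1-s)\gamma}.
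\end{align*}
The second inequality uses $\E\,\mathrm{e}^{a\chi}\leq\mathrm{e}^{2na}$ for $0\leq a\leq1/4$.
Since $t_{K}=1$, this is (\ref{main}) for $c_{K}$, and (\ref{RB}) transfers it to $\hat{\theta}$.
The last two assertions follow from Jensen's and Markov's inequalities.
\end{proof}

\subsection{Examples of asymptotically minimax estimators}\label{Subsec:Examples}

\subsubsection{Affine subspaces in deviation}

Take $D_{j}=1$ and $\pi_{j}=1/M$.
Optimizing over $\eta$ and letting $\gamma\to0$ gives, for every $s\in(0,1)$,
\begin{align*}
\Psi_{\delta}(d,M)\leq(1-s)^{-2}\Big\{\sqrt{2\log M+2d\log(1/s)}+\sqrt{2\log(1/\delta)}\Big\}^{2}.
\end{align*}
Suppose that $M\to\infty$, $\delta\leq1/2$, and $d=\mathrm{o}(\log(M/\delta))$.
Let $s\to0$ so slowly that $d\log(1/s)=\mathrm{o}(\log(M/\delta))$.
Together with Theorem \ref{LinearTheorem} (iii), this yields
\begin{align*}
\Psi_{\delta}(d,M)\sim\big(\sqrt{2\log M}+\sqrt{2\log(1/\delta)}\big)^{2}.
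\end{align*}

\subsubsection{Polynomially parametrized models}

Let $V=f(\R^{q})$, where the coordinates of $f:\R^{q}\to\R^{n}$ are polynomials of degree at most $k$.
Let $m\geq1$ be the maximal rank of the Jacobian of $f$.
The Zariski closure of $f(\C^{q})$ is irreducible and has complex dimension $m$.

Its degree is at most $k^{m}$.
Indeed, the restriction of $f$ to a generic $m$-dimensional affine subspace is still dominant, with finite generic fibers.
A generic affine subspace of codimension $m$ then pulls back to $m$ equations of degree at most $k$ in $m$ unknowns, and B\'ezout's theorem applies.

We use Remark \ref{Real} with $s=1/2$, $\eta=9/10$, and $\gamma=1/10$. For all $\theta$,
\begin{align}
\E_{\theta}\|\hat{\theta}-\theta\|^{2}\leq\dist^{2}(\theta,V)+9\varepsilon^{2}m\log(4k).
\label{polynomial}
\end{align}
If $f$ is homogeneous, then $V$ is a cone, and its minimax risk divided by $\varepsilon^{2}$ does not depend on $\varepsilon$.
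The local asymptotic minimax theorem, applied as $\varepsilon\to0$ at a point where the Jacobian has rank $m$, bounds this ratio below by $m$. Thus
\begin{align*}
m\leq\varepsilon^{-2}\inf_{\hat{\theta}}\sup_{\theta\in V}\E_{\theta}\|\hat{\theta}-\theta\|^{2}\leq9m\log(4k).
\end{align*}

This applies to tensors of order $k$ and CP rank at most $r$.
For fixed $k$, their minimax risk has the order of the dimension of the model, for all sizes and all ranks.
No incoherence or boundedness of the factors is needed.

\subsubsection{Rank-one tensors of growing order}

Let $V$ be the set of tensors of rank at most one in $(\C^{\ell+1})^{\otimes k}$, with $\ell\geq1$.
It is the cone over the Segre variety, so
\begin{align*}
d=2(k\ell+1),\qquad D=\frac{(k\ell)!}{(\ell!)^{k}},\qquad(k/\mathrm{e})^{k\ell}\leq D\leq k^{k\ell}.
\end{align*}
We show that, as $k\to\infty$, uniformly in $\ell$,
\begin{align}
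\inf_{\hat{\theta}}\sup_{\theta\in V}\E_{\theta}\|\hat{\theta}-\theta\|^{2}\sim2\varepsilon^{2}\log D\sim2\varepsilon^{2}k\ell\log k.
\label{Segre}
\end{align}
The upper bound is Theorem \ref{AlgebraicTheorem} with $s=1-\eta=1/\log k$ and $\gamma=1$.

For the lower bound, fix $\alpha\in(0,1/2)$ and put $w:=2\log(1/\alpha)$.
Let $a\in\C^{\ell+1}$ be a unit vector, and let $u$ be uniform on the unit sphere.
The variable $-\log|a^{*}u|^{2}$ has the distribution function $(1-\mathrm{e}^{-t})^{\ell}$, so its density is at most $\ell t^{\ell-1}$.
By the Dirichlet integral, the sum of $k$ independent copies is less than $w$ with probability at most
\begin{align*}
(\ell!)^{k}w^{k\ell}/(k\ell)!=w^{k\ell}/D.
\end{align*}
This bounds the probability that a random unit rank-one tensor has an inner product of modulus greater than $\alpha$ with a fixed one.
A maximal family of unit rank-one tensors whose pairwise inner products have modulus at most $\alpha$ therefore has $M\geq D/w^{k\ell}$ members.
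Since $\log M\geq(1-\mathrm{o}(1))\log D$, Lemma \ref{Packing} proves (\ref{Segre}) as $\alpha\to0$.

Thus the coefficient $2$ of $\log D$ is optimal even for a single irreducible variety.
Regarding $V$ as a real polynomial image, we also see that the factor $\log k$ in (\ref{polynomial}) cannot be removed.

\section{Discussions and Conclusions}\label{Sec:Conclusion}

We have obtained the optimal constants for aggregation, in expectation and in deviation, when the dimension of the models is small relative to the logarithm of their number.
The same constant governs sparse regression with an arbitrary design, and it holds for algebraic models with the degree in place of the number of models.

Two questions are not settled here.
When $d$ and $\log M$ are of the same order, the bounds in Theorem \ref{LinearTheorem} (ii) differ by up to $d$.
In particular, Remark \ref{NoAdditive} and \cite{LB} only place the best constant in a bound $d+c\log M$ for linear subspaces between $2.5$ and $4$.
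Also, our estimators average over models, so the result on risk inflation concerns all estimators.
We do not know whether $2\log p$ can be attained for every design by selecting one subset and applying least squares, as in \cite{FG}.

The construction uses Gaussian noise with a known variance.
It integrates over all the models, and we make no claim of computational efficiency for large families.

\appendix
\section{Proofs of Lemmas in Section \ref{Sec:Linear}}\label{App:Linear}

\begin{proof}[Proof of Lemma \ref{Packing}]
Fix $y\in\R^{n}$, and let $S$ be the set of $j$ with $\|y-hu_{j}\|^{2}\leq(1-2\alpha)h^{2}$.
Suppose that $S$ is not empty, and let $\bar{u}$ be the average of $u_{j}$ over $S$. Then
\begin{align*}
(1-2\alpha)h^{2}\geq\frac{1}{|S|}\sum_{j\in S}\|y-hu_{j}\|^{2}\geq h^{2}(1-\|\bar{u}\|^{2})\geq h^{2}\Big(1-\frac{1}{|S|}-\alpha\Big).
\end{align*}
Hence $|S|\leq1/\alpha$.

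Let $E_{j}$ be the event that $\|\hat{\theta}-hu_{j}\|^{2}\leq(1-2\alpha)h^{2}$.
Then $\sum_{j}P_{0}(E_{j})\leq1/\alpha$, so $P_{0}(E_{j})\leq1/(\alpha M)$ for some $j$.
By the Neyman--Pearson lemma,
\begin{align*}
P_{hu_{j}}(E_{j})\leq\Phi(h-z_{0}),\qquad z_{0}:=z(1/(\alpha M)).
\end{align*}
This is the first assertion.
For the second, take $h=z_{0}-\sqrt{z_{0}}$ and use $z_{0}^{2}\sim2\log M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Orthogonal}]
Let $V_{1},\ldots,V_{M}$ be mutually orthogonal linear subspaces of dimension $d$, with projections $P_{j}$.
Fix $x\in(0,\tau-1)$.
Let $J$ be uniform on $\{1,\ldots,M\}$, and let $\theta\sim\mathcal{N}(0,xP_{J})$ given $J$.
The log-likelihood ratio of $J=j$ against $\theta=0$ is
\begin{align*}
\Lambda_{j}=\frac{1}{2}\Big\{\frac{x}{1+x}\|P_{j}X\|^{2}-d\log(1+x)\Big\}.
\end{align*}
The posterior probabilities are $w_{j}=\mathrm{e}^{\Lambda_{j}}/\sum_{i}\mathrm{e}^{\Lambda_{i}}$, and the posterior mean is
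$\mu=\frac{x}{1+x}\sum_{j}w_{j}P_{j}X$.

In probability, $\Lambda_{J}/d\to\{x-\log(1+x)\}/2$, and this limit is less than $\kappa$.
Choose $\kappa'$ strictly between the two. A change of measure gives
\begin{align*}
\E[w_{J};\Lambda_{J}\leq\kappa'd]=\frac{1}{M}\E_{0}\sum_{j}\mathrm{e}^{\Lambda_{j}}w_{j}1\{\Lambda_{j}\leq\kappa'd\}\leq\frac{\mathrm{e}^{\kappa'd}}{M}\to0.
\end{align*}
Hence $\E w_{J}\to0$.
Since $\E\langle P_{J}X,\theta\rangle^{2}=\mathrm{O}(d^{2})$, the Cauchy--Schwarz inequality gives
\begin{align*}
\E\langle\mu,\theta\rangle=\frac{x}{1+x}\E\big[w_{J}\langle P_{J}X,\theta\rangle\big]=\mathrm{o}(d).
\end{align*}
The Bayes risk is $\E\|\theta\|^{2}-\E\langle\mu,\theta\rangle=dx-\mathrm{o}(d)$.
The prior is supported on the union of the models, so the Bayes risk is a lower bound for $\Psi(d,M)$.
We conclude by letting $x\to\tau-1$.
\end{proof}

\section{Proof of the Lemma in Section \ref{Sec:Algebraic}}\label{App:Algebraic}

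\begin{proof}[Proof of Lemma \ref{Volume}]
For an affine subspace, including a point, the first inequality is an equality and the second is clear.
Let $V$ be a complex variety with $d>0$.
Let $\omega_{d}$ be the volume of the unit ball in $\R^{d}$, and let $B(y,r)$ be the ball in $\R^{n}$ with center $y$ and radius $r$.
We use three classical facts; see \cite{Chi} and \cite[5.4.19]{Fed}.
\begin{enumerate}
\item[(a)] $\nu(B(y,r))\leq D\omega_{d}r^{d}$ for all $y$ and $r$.
\item[(b)] $\nu(B(y,r))\geq\omega_{d}r^{d}$ for all $y\in V$ and all $r$ (Lelong's inequality).
\item[(c)] $V$ is stationary: $\int\operatorname{div}_{V}\xi\,\dd\nu=0$ for every smooth compactly supported vector field $\xi$ on $\R^{n}$. Here $\operatorname{div}_{V}$ is the trace of the derivative on the tangent space, which exists $\nu$-almost everywhere.
\end{enumerate}
Put
\begin{align*}
\varphi(z):=(2\pi v)^{-d/2}\mathrm{e}^{-\|z-y\|^{2}/(2v)},\qquad F(y,v):=\int\varphi\,\dd\nu.
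\end{align*}
The function $\varphi$ is a positive mixture of indicators of balls centered at $y$.
Thus (a) gives $F\leq D$, and (b) gives $F(y,v)\geq1$ for $y\in V$.

For the lower bound at a general point, write $u:=z-y=u^{\top}+u^{\perp}$, the sum of its tangential and normal parts at $z$.
By (a) and a cutoff argument, (c) applies to the fields $\varphi u$ and $\varphi w$, where $w$ is a constant vector.
This gives
\begin{align*}
\int\big(d-\|u^{\top}\|^{2}/v\big)\varphi\,\dd\nu=0,\qquad\int\langle u^{\top},w\rangle\varphi\,\dd\nu=0.
\end{align*}
Fix $z_{0}\in V$ and move the center along $y=z_{0}+vw$. Then
\begin{align*}
\frac{\dd}{\dd v}F(z_{0}+vw,v)
&=\int\Big\{-\frac{d}{2v}+\frac{\|u\|^{2}}{2v^{2}}+\frac{\langle u,w\rangle}{v}\Big\}\varphi\,\dd\nu\\
&=\int\Big\{\frac{\|u^{\perp}\|^{2}}{2v^{2}}+\frac{\langle u^{\perp},w\rangle}{v}\Big\}\varphi\,\dd\nu
\geq-\frac{\|w\|^{2}}{2}F(z_{0}+vw,v).
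\end{align*}
So $\mathrm{e}^{v\|w\|^{2}/2}F(z_{0}+vw,v)$ is non-decreasing in $v$.

Its limit as $v\to0$ is at least one. Indeed,
\begin{align*}
\|z-z_{0}-vw\|^{2}\leq(1+\sqrt{v})\|z-z_{0}\|^{2}+(1+1/\sqrt{v})v^{2}\|w\|^{2},
\end{align*}
and $F(z_{0},\cdot)\geq1$ then gives
\begin{align*}
F(z_{0}+vw,v)\geq(1+\sqrt{v})^{-d/2}\,\mathrm{e}^{-(v+\sqrt{v})\|w\|^{2}/2}.
\end{align*}
Hence $F(z_{0}+vw,v)\geq\mathrm{e}^{-v\|w\|^{2}/2}$ for all $v$ and $w$.
Given $y$ and $v$, we take $z_{0}$ nearest to $y$ and $w=(y-z_{0})/v$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aud} J.-Y. Audibert. Progressive mixture rules are deviation suboptimal. \emph{Advances in Neural Information Processing Systems} 20, 2007.
\bibitem{Bar} A. R. Barron. Are Bayes rules consistent in information? In \emph{Open Problems in Communication and Computation}, Springer, 1987.
\bibitem{Bel} P. C. Bellec. Optimal bounds for aggregation of affine estimators. \emph{Ann. Statist.} 46, 2018.
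\bibitem{BM} L. Birg\'e and P. Massart. Gaussian model selection. \emph{J. Eur. Math. Soc.} 3, 2001.
\bibitem{BGX} L. D. Brown, E. I. George, and X. Xu. Admissible predictive density estimation. \emph{Ann. Statist.} 36, 2008.
\bibitem{Cat} O. Catoni. \emph{Statistical Learning Theory and Stochastic Optimization}. Lecture Notes in Math. 1851, Springer, 2004.
\bibitem{Chi} E. M. Chirka. \emph{Complex Analytic Sets}. Kluwer, 1989.
\bibitem{CM} T. H. Colding and W. P. Minicozzi II. Generic mean curvature flow I; generic singularities. \emph{Ann. of Math.} 175, 2012.
\bibitem{DRZ} D. Dai, P. Rigollet, and T. Zhang. Deviation optimal learning using greedy $Q$-aggregation. \emph{Ann. Statist.} 40, 2012.
\bibitem{DS} A. S. Dalalyan and J. Salmon. Sharp oracle inequalities for aggregation of affine estimators. \emph{Ann. Statist.} 40, 2012.
\bibitem{DT} A. S. Dalalyan and A. B. Tsybakov. Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. \emph{Mach. Learn.} 72, 2008.
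\bibitem{DJHS} D. L. Donoho, I. M. Johnstone, J. C. Hoch, and A. S. Stern. Maximum entropy and the nearly black object. \emph{J. Roy. Statist. Soc. B} 54, 1992.
\bibitem{Fed} H. Federer. \emph{Geometric Measure Theory}. Springer, 1969.
\bibitem{FG} D. P. Foster and E. I. George. The risk inflation criterion for multiple regression. \emph{Ann. Statist.} 22, 1994.
\bibitem{GLX} E. I. George, F. Liang, and X. Xu. Improved minimax predictive densities under Kullback--Leibler loss. \emph{Ann. Statist.} 34, 2006.
\bibitem{Hui} G. Huisken. Asymptotic behavior for singularities of the mean curvature flow. \emph{J. Differential Geom.} 31, 1990.
\bibitem{JRT} A. Juditsky, P. Rigollet, and A. B. Tsybakov. Learning by mirror averaging. \emph{Ann. Statist.} 36, 2008.
\bibitem{LB} G. Leung and A. R. Barron. Information theory and mixing least-squares regressions. \emph{IEEE Trans. Inform. Theory} 52, 2006.
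\bibitem{Nem} A. Nemirovski. Topics in non-parametric statistics. Lecture Notes in Math. 1738, Springer, 2000.
\bibitem{RT} P. Rigollet and A. B. Tsybakov. Exponential screening and optimal rates of sparse estimation. \emph{Ann. Statist.} 39, 2011.
\bibitem{Tsy} A. B. Tsybakov. Optimal rates of aggregation. In \emph{Learning Theory and Kernel Machines}, Springer, 2003.
\bibitem{Ver} S. Verd\'u. Mismatched estimation and relative entropy. \emph{IEEE Trans. Inform. Theory} 56, 2010.
\bibitem{Win} O. Wintenberger. Optimal learning with Bernstein online aggregation. \emph{Mach. Learn.} 106, 2017.
\bibitem{Yang} Y. Yang. Mixing strategies for density estimation. \emph{Ann. Statist.} 28, 2000.
\bibitem{YK} K. Yano and F. Komaki. Asymptotically minimax prediction in infinite sequence models. arXiv:1606.07896, 2016.
\bibitem{ZK} Y. Zhang and J. Kileel. Covering number of real algebraic varieties and beyond: improved bounds and applications. arXiv:2311.05116, 2023.
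\bibitem{Zhu} J. J. Zhu. Moving-centre monotonicity formulae for minimal submanifolds and related equations. \emph{J. Funct. Anal.} 274, 2018.
\end{thebibliography}
\end{document}
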